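\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ipz}{\mathrm{IP}_0}
\DeclareMathOperator{\val}{val}

\title[From multiplicative to additive largeness]{On the passage from multiplicative to additive largeness: a short proof by mixing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Glasscock proved that three kinds of multiplicative largeness in a semiring force three kinds of additive largeness. We prove their theorems in full generality and without assuming any Ramsey-theoretic result. Nearly all of the difficulty lies in the density Hales--Jewett theorem, which they quote. We observe that a weighted form of that theorem suffices, in which the measure on words is ours to choose. This form has a short proof: the tilings and uniform sections of earlier combinatorial proofs are replaced by adding linear inequalities so that their unknown terms cancel.
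\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Szemer\'edi's theorem \cite{Sz} finds long arithmetic progressions in every additively dense subset of $\N=\{1,2,\dots\}$. Additive structure can also be forced by purely multiplicative hypotheses. In $\N$, multiplicatively syndetic sets are additively central \cite{B10}, multiplicatively central sets contain arbitrarily large finite sums sets \cite{BH}, and multiplicatively dense sets contain arithmetic and geo-arithmetic progressions \cite{B05}.

The main results of Bergelson and Glasscock \cite{BG} strengthen these facts and carry them over to semirings. In all three statements, $(S,+,\cdot)$ is a semiring, $R$ is a subsemigroup of $(S,\cdot)$, and $A\subseteq R$. We write $[n]=\{1,\dots,n\}$; the other terms are defined in Section \ref{sec:defs}.

\begin{thmA}[{\cite[Theorem 6.1]{BG}}]
Assume that $R$ is central in $(S,+)$ and that $rS$ is piecewise syndetic in $(S,+)$ for each $r\in R$. Then $A$ is central in $(S,+)$ whenever it is syndetic in $(R,\cdot)$.
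\end{thmA}

\begin{thmB}[{\cite[Theorem 7.1]{BG}}]
Assume that $R$ is $\ipz$ in $(S,+)$. Then $A$ is $\ipz$ in $(S,+)$ whenever it is piecewise syndetic in $(R,\cdot)$.
\end{thmB}

\begin{thmC}[{\cite[Theorems 8.2 and 8.8]{BG}}]
Assume that $(R,\cdot)$ is left amenable and that $d^*_{(R,\cdot)}(A)>0$.
\begin{enumerate}[label=(\Roman*)]
\item If $R$ is combinatorially rich in $(S,+)$, then $A$ is combinatorially rich in $(S,+)$ up to right dilations by $R$.
\item Let $S$ be commutative, with $d^*_{(S,+)}(R)>0$ and $d^*_{(S,+)}(rS)>0$ for each $r\in R$. Given endomorphisms $\varphi_1,\dots,\varphi_n$ of $(R,\cdot)$, there is $\epsilon>0$ such that every finite $F\subseteq S$ admits $F'\subseteq F$, $x\in S$ and $z\in R$ with $|F'|\ge\epsilon|F|$, $x+F'\subseteq R$, and
\[z\varphi_i(x+f)\in A\quad\text{for all } f\in F',\ i\in[n].\]
\end{enumerate}
\end{thmC}

Theorems A and B have short proofs. Theorem C is much deeper: it implies Szemer\'edi's theorem (see Section \ref{sec:example}), and both of its parts are derived in \cite{BG} from the density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK}. A real simplification must therefore deal with that ingredient.

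The density Hales--Jewett theorem was reproved by Austin \cite{Au}, by Polymath \cite{Pol}, and by Dodos, Kanellopoulos and Tyros \cite{DKT}. The simplest proof we know of is the recent one of Hubi\v cka, Kone\v cn\'y and Todor\v cevi\'c \cite{HKT}. Like \cite{DKT}, it relies on two constructions:
\begin{itemize}
\item a \emph{tiling} of almost all of an insensitive set by disjoint subspaces, built by a recursion over many blocks of coordinates \cite[Lemmas 3.3 and 3.4]{HKT};
\item a family of \emph{nearly uniform sections} of a line-free set, on which the final count is performed \cite[Observation 2.2 and Lemma 4.3]{HKT}.
\end{itemize}

\subsection{Results}

We prove Theorems A, B and C with neither construction. An invariant mean gives the same mass to every set $r^{-1}A$, so the uniform measure on words has no special role in Theorem C. It is enough to know that \emph{some} probability measure on words makes all line-free sets small. This is Theorem \ref{thm:weighted}.

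The gain is that measures can now be mixed. Let $c$ be the best upper bound for a class of functions that any measure can achieve. We exhibit measures $\mu_0,\dots,\mu_L$ such that each function $h$ in the class satisfies
\[\mu_0(h)\le\epsilon+e_1+\dots+e_L,\qquad \mu_j(h)\le c+o(1)-\gamma e_j\quad(1\le j\le L),\]
where $\gamma>0$ is fixed and the numbers $e_j$ depend on $h$. The $e_j$ never have to be estimated. They cancel in $\gamma\mu_0+\mu_1+\dots+\mu_L$, and the definition of $c$ gives $c\le\epsilon$. The inductive step consists of two uses of this argument. It sums over all subspaces at once, so none has to be selected or kept disjoint from the others.

The mixing argument is the contribution of this paper, and the framework around it is inherited. Insensitive sets go back to Shelah \cite{Sh}. Their use here, one letter at a time and together with a splitting of the complement of their intersection, follows \cite{Pol,DKT}. The closest earlier work is \cite{HKT}, which contains the substitution \eqref{eq:W} and the uniform-measure version of \eqref{eq:B2}. Lemma \ref{lem:subspaces} is a weighted version of an argument from \cite{FK}. The deductions in Sections \ref{sec:A}--\ref{sec:C} are condensed from those of \cite{BG}, and we claim no new idea for Theorems A and B. The only results they quote are textbook facts about $\beta S$, which are needed to handle the definition of centrality in Theorem A.

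Section \ref{sec:defs} collects definitions, and Section \ref{sec:weighted} proves the weighted theorem. Theorems A, B and C follow in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. Section \ref{sec:example} recovers Szemer\'edi's theorem from Theorem C.

\section{Large sets in semigroups and semirings}\label{sec:defs}

A \emph{semiring} $(S,+,\cdot)$ consists of a commutative semigroup $(S,+)$ and a semigroup $(S,\cdot)$ obeying both distributive laws. It is \emph{commutative} if its multiplication is. No identities are assumed, and an empty sum or product inside a longer expression is simply omitted.

A \emph{mean} on a set $X$ is a positive linear functional $\lambda$ on the bounded real functions on $X$ with $\lambda(1)=1$. We write $\lambda(B)$ for $\lambda(\one_B)$.

\begin{definition}\label{def:large}
Let $(T,\cdot)$ be a semigroup and $B\subseteq T$, and put $g^{-1}B=\{t\in T\mid gt\in B\}$.
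\begin{enumerate}[label=(\Roman*)]
\item $B$ is \emph{thick} if each finite $F\subseteq T$ satisfies $Ft\subseteq B$ for some $t\in T$.
\item $B$ is \emph{syndetic} if $\bigcup_{g\in G}g^{-1}B=T$ for some finite $G\subseteq T$. It is \emph{piecewise syndetic} if some such union is thick.
\item $B$ is \emph{central} if it belongs to an idempotent ultrafilter in the smallest two-sided ideal of the semigroup $\beta T$.
\item A mean $\lambda$ on $T$ is \emph{left invariant} if $\lambda(t\mapsto f(gt))=\lambda(f)$ for all $g\in T$ and all bounded $f$. If one exists, $T$ is \emph{left amenable}, and $d^*_T(B)$ is the supremum of $\lambda(B)$ over all such means.
\end{enumerate}
\end{definition}

For a non-empty finite index set $\alpha$, write $x_\alpha=\sum_{i\in\alpha}x_i$ and $M_{\alpha,j}=\sum_{i\in\alpha}M_{i,j}$.

\begin{definition}\label{def:rich}
Let $S$ be a semiring and $B,R\subseteq S$.
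\begin{enumerate}[label=(\Roman*)]
\item $B$ is $\ipz$ if for every $r$ there are $x_1,\dots,x_r\in S$ with $x_\alpha\in B$ for all non-empty $\alpha\subseteq[r]$.
\item $B$ is \emph{combinatorially rich} if for every $n$ there is $r$ such that each matrix $M\in S^{r\times n}$ admits $s\in S$ and a non-empty $\alpha\subseteq[r]$ with $s+M_{\alpha,j}\in B$ for all $j\in[n]$.
\item $B$ is \emph{combinatorially rich up to right dilations by $R$} if the same holds with the conclusion that, for some $t\in R$, we have $s+M_{\alpha,j}t\in B$ for all $j\in[n]$.
\end{enumerate}
\end{definition}

\section{A weighted form of the density Hales--Jewett theorem}\label{sec:weighted}

This section involves only finite sets and is independent of the rest of the paper.

\begin{definition}\label{def:subspace}
Let $\Sigma$ be a finite, non-empty alphabet.
\begin{enumerate}[label=(\Roman*)]
\item A \emph{cube} is a set $\Sigma^n$ with $n\in\N$. A \emph{distribution} is a probability measure $\mu$ on a cube, and $\mu(g)$ denotes the integral of $g$.
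\item An \emph{$m$-subspace} of $\Sigma^n$ is a word $V$ of length $n$ over $\Sigma\cup\{\star_1,\dots,\star_m\}$ in which every variable $\star_j$ occurs. Substitution turns it into a map $V:\Sigma^m\to\Sigma^n$. A set \emph{contains} $V$ if it contains the image of this map. A \emph{line} is a $1$-subspace.
\end{enumerate}
\end{definition}

A composition of subspaces is a subspace, and so is the map that pads a word with a fixed prefix and suffix.

\begin{theorem}\label{thm:weighted}
For every finite, non-empty $\Sigma$, every $m\in\N$ and every $\epsilon>0$, there is a distribution $\sigma$ on some cube $\Sigma^N$ which gives mass at most $\epsilon$ to each set containing no $m$-subspace. Equivalently,
\begin{equation}\label{eq:count}
\sigma(X)\le\epsilon+\#\{m\text{-subspaces contained in }X\}\qquad\text{for all }X\subseteq\Sigma^N.
\end{equation}
\end{theorem}

As usual, it suffices to consider lines.

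\begin{lemma}\label{lem:subspaces}
For a fixed alphabet, the case $m=1$ of Theorem \ref{thm:weighted} implies all the others.
\end{lemma}

\begin{proof}
We pass from $m$ to $m+1$. Take $\sigma$ on $\Sigma^N$ for the parameters $(1,\epsilon/2)$, let $L$ be the number of lines of $\Sigma^N$, and take $\mu$ on $\Sigma^n$ for $(m,\epsilon/(2L))$. Suppose $X\subseteq\Sigma^N\times\Sigma^n$ contains no $(m+1)$-subspace. For each line $V$ of $\Sigma^N$, the set $E_V=\{y\mid V(\Sigma)\times\{y\}\subseteq X\}$ then contains no $m$-subspace. Applying \eqref{eq:count} to the section of $X$ at each $y$ and integrating gives $(\sigma\times\mu)(X)\le\epsilon/2+\sum_V\mu(E_V)\le\epsilon$.
\end{proof}

We induct on the size of the alphabet. With one letter, every non-empty set contains a line, so the theorem holds. \emph{Until its proof is complete, we assume Theorem \ref{thm:weighted} for the alphabet $[k]$ and put $\Sigma=\{0,1,\dots,k\}$.}

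\subsection{Values and insensitive sets}

\begin{definition}\label{def:value}
A \emph{class} is a collection $\cG$ of functions from cubes to $(-\infty,1]$ which has a member on each cube and is closed under composition with subspaces. Its \emph{value} is
\[\val(\cG)=\inf_\mu\ \sup_{g\in\cG}\ \mu(g).\]
Here $\mu$ ranges over all distributions on all cubes, and $g$ over the members of $\cG$ on the same cube as $\mu$.
\end{definition}

Let $\mu_0,\dots,\mu_L$ be distributions on one cube, with $L\ge1$, and let $\gamma\ge0$. A convex combination of distributions is a distribution, so
\begin{equation}\label{eq:mix}
(\gamma+L)\val(\cG)\le\sup_{g\in\cG}\big(\gamma\mu_0(g)+\mu_1(g)+\dots+\mu_L(g)\big).
\end{equation}

For a word $u$ and a letter $a\in\Sigma$, let $u^{(a)}$ be $u$ with every $0$ replaced by $a$; thus $u^{(0)}=u$. For $i\in[k]$, a subset $D$ of a cube is \emph{$i$-insensitive} if membership of $u$ in $D$ depends only on $u^{(i)}$. Such sets are closed under Boolean operations. They are also closed under preimages by subspaces, because $V(z)^{(i)}$ depends only on $z^{(i)}$.

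The next lemma takes the place of tiling. It says that \emph{cutting down to an insensitive set cannot make the value positive}.

\begin{lemma}\label{lem:insensitive}
Let $\cG$ be a class with $\val(\cG)\le0$, and let $i\in[k]$. The functions $g\one_D$, with $g\in\cG$ and $D$ an $i$-insensitive set, form a class of value at most $0$.
\end{lemma}

\begin{proof}
These functions form a class by the remarks above. For fixed $\gamma>0$, so do the functions $(g-2\gamma)\one_D$. Call the latter class $\cH$, and put $c=\val(\cH)\in[0,1]$. Since $g\one_D\le(g-2\gamma)\one_D+2\gamma$ and $\gamma$ is arbitrary, it suffices to show that $c=0$.

Given $\epsilon,\eta\in(0,1)$, choose distributions
\begin{itemize}
\item $\nu$ on some $\Sigma^m$, with $\nu(g)\le\gamma$ for all $g\in\cG$;
\item $\sigma$ on some $[k]^N$, satisfying \eqref{eq:count} over $[k]$ for this $m$ and $\epsilon$;
\item $\mu$ on some $\Sigma^n$, with $\mu(h)\le c+\eta$ for all $h\in\cH$.
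\end{itemize}
Only $\mu$ depends on $\eta$. Let $V$ range over the $m$-subspaces of $[k]^N$, and let $L$ be their number. Each $V$ is also a subspace of $\Sigma^N$. It has no letter $0$, so $V(z)^{(i)}=V(z^{(i)})$ for $z\in\Sigma^m$.

Take any $h=(g-2\gamma)\one_D\in\cH$ on $\Sigma^N\times\Sigma^n$. The sets
\[D_x=\{y\mid(x,y)\in D\},\qquad E_V=\bigcap_{z\in[k]^m}D_{V(z)}\]
are $i$-insensitive. Using $h\le\one_D$ and applying \eqref{eq:count} for each fixed $y$, we get
\begin{equation}\label{eq:A1}
(\sigma\times\mu)(h)\le\epsilon+\sum_V\mu(E_V).
\end{equation}

For every $z\in\Sigma^m$, insensitivity gives $D_{V(z)}=D_{V(z^{(i)})}\supseteq E_V$. Hence
\[h(V(z),y)=\big(g(V(z),y)-2\gamma\big)\one_{D_{V(z)}\setminus E_V}(y)+\big(g(V(z),y)-2\gamma\big)\one_{E_V}(y).\]
For fixed $z$, the first term is a member of $\cH$ as a function of $y$, so its $\mu$-integral is at most $c+\eta$. For fixed $y$, the function $z\mapsto g(V(z),y)$ lies in $\cG$, so the second term has $\nu$-integral at most $-\gamma\one_{E_V}(y)$. Writing $V\nu$ for the image of $\nu$ under $V$, we obtain
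\begin{equation}\label{eq:A2}
(V\nu\times\mu)(h)\le c+\eta-\gamma\mu(E_V).
\end{equation}

Add $\gamma$ times \eqref{eq:A1} to the $L$ inequalities \eqref{eq:A2}. The terms $\mu(E_V)$ cancel. The distributions on the left do not depend on $h$, so \eqref{eq:mix} gives
\[(\gamma+L)c\le\gamma\epsilon+L(c+\eta),\qquad\text{that is,}\qquad c\le\epsilon+L\eta/\gamma.\]
Let $\eta\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{Adding a letter}

A second use of \eqref{eq:mix} completes the induction.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
The indicators of line-free sets over $\Sigma$ form a class. Let $\delta\in[0,1]$ be its value. By Lemma \ref{lem:subspaces}, we need only show that $\delta=0$. The class of functions $\one_X-\delta$ with $X$ line-free has value $0$. Applying Lemma \ref{lem:insensitive} for $i=1,\dots,k$ shows that the class
\[\cG=\big\{(\one_X-\delta)\one_{D_1\cap\dots\cap D_k}\ \big|\ X\text{ is line-free and each }D_i\text{ is $i$-insensitive}\big\}\]
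has value at most $0$.

Let $\epsilon,\eta\in(0,1)$. Choose $\sigma$ on $[k]^N$ satisfying \eqref{eq:count} over $[k]$ for $m=1$ and $\epsilon$. Writing $0$ for the variable identifies the lines of $[k]^N$ with the words $\ell\in\Sigma^N$ that contain a $0$; the points of $\ell$ are then $\ell^{(1)},\dots,\ell^{(k)}$. Let $L$ be the number of these words.

Next choose $\nu$ on $\Sigma^n$ with $\nu(g)\le\eta$ for all $g\in\cG$. Let $w_1,\dots,w_N$ be independent random words with law $\nu$. For $x\in\Sigma^N$, let $\mu_x$ be the law of
\begin{equation}\label{eq:W}
W(x)=\big(x,w_1^{(x_1)},\dots,w_N^{(x_N)}\big)\in\Sigma^{N+Nn},
\end{equation}
and put $\mu_\sigma=\sum_{x\in[k]^N}\sigma(x)\mu_x$. Note that $W(x)^{(i)}=W(x^{(i)})$. Note also that
\begin{equation}\label{eq:inherit}
\mu_\ell(g)\le\eta\qquad\text{for all lines $\ell$ and all }g\in\cG.
\end{equation}
Indeed, choose $j$ with $\ell_j=0$ and condition on the random words other than $w_j$. Then $w_j\mapsto W(\ell)$ is a subspace, so $w_j\mapsto g(W(\ell))$ lies in $\cG$.

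Take any line-free $X\subseteq\Sigma^{N+Nn}$. The set $C_i=\{u\mid u^{(i)}\in X\}$ is $i$-insensitive. Put $C=C_1\cap\dots\cap C_k$. The random set $\{x\in[k]^N\mid W(x)\in X\}$ contains the line $\ell$ exactly when $W(\ell)\in C$. Applying \eqref{eq:count} to this set and taking expectations gives
\begin{equation}\label{eq:B1}
\mu_\sigma(X)\le\epsilon+\sum_\ell\mu_\ell(C).
\end{equation}

The complement of $C$ is the disjoint union of the $k$ sets $C_1\cap\dots\cap C_{i-1}\cap C_i^c$. So $(\one_X-\delta)(1-\one_C)$ is a sum of $k$ members of $\cG$, and by \eqref{eq:inherit} its $\mu_\ell$-integral is at most $k\eta$. Moreover, $\mu_\ell(X\cap C)=0$: the word $u=W(\ell)$ contains a $0$, so $u^{(0)},\dots,u^{(k)}$ form a line and cannot all lie in $X$. Therefore
\begin{equation}\label{eq:B2}
\mu_\ell(X)\le\delta+k\eta-\delta\mu_\ell(C).
\end{equation}

Add $\delta$ times \eqref{eq:B1} to the $L$ inequalities \eqref{eq:B2}. The terms $\mu_\ell(C)$ cancel, and \eqref{eq:mix}, applied to the indicators of line-free sets, gives
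\[(\delta+L)\delta\le\delta\epsilon+L(\delta+k\eta),\qquad\text{that is,}\qquad\delta^2\le\delta\epsilon+Lk\eta.\]
Since $L$ does not depend on $\eta$, letting $\eta\to0$ and then $\epsilon\to0$ shows that $\delta=0$.
\end{proof}

We will apply the theorem to means in the following form; compare \cite[Proposition 2.1]{FK}.

\begin{corollary}\label{cor:means}
For $n\in\N$ and $\delta>0$ there are $N\in\N$ and $\theta>0$ with this property. If $\lambda$ is a mean on a set $T$, and the sets $B_w\subseteq T$, $w\in[n]^N$, satisfy $\lambda(B_w)\ge\delta$, then $\lambda\big(\bigcap_{j\in[n]}B_{V(j)}\big)\ge\theta$ for some line $V$ of $[n]^N$.
\end{corollary}

\begin{proof}
Take $\sigma$ on $[n]^N$ for $m=1$ and $\epsilon=\delta/2$. For each $t\in T$, inequality \eqref{eq:count} for the set $\{w\mid t\in B_w\}$ reads
\[\sum_w\sigma(w)\one_{B_w}(t)\le\frac\delta2+\sum_V\one_{\bigcap_jB_{V(j)}}(t).\]
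Apply $\lambda$. There are at most $(n+1)^N$ lines, so $\theta=\delta/(2(n+1)^N)$ works.
\end{proof}

\begin{remark}
We do not need the usual density Hales--Jewett theorem, but it follows by the argument of \cite[Observation 2.2]{HKT}. The maximal density $d_n$ of a line-free subset of $\Sigma^n$ is non-increasing in $n$; let $d$ be its limit. Take $\sigma$ on $\Sigma^N$ for $m=1$ and $\epsilon$, and a line-free $X\subseteq\Sigma^N\times\Sigma^n$ of density at least $d$. Its sections $X_x\subseteq\Sigma^n$ have density at most $d_n$, so each has density at least $d-|\Sigma|^N(d_n-d)$. By Fubini's theorem, the $\sigma$-average of these densities is at most $\epsilon$. Letting $n\to\infty$ gives $d\le\epsilon$.
\end{remark}

\section{Multiplicatively syndetic sets are additively central}\label{sec:A}

For $S=\N$ this is \cite[Lemma 5.11]{B10}. We use two standard facts about $(\beta S,+)$ and its smallest ideal $K$. A subset of $S$ is piecewise syndetic exactly when its closure meets $K$ \cite[Theorem 4.40]{HS}. The continuous extension to $\beta S$ of an endomorphism of $(S,+)$ is an endomorphism \cite[Corollary 4.22]{HS}.

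\begin{proof}[Proof of Theorem A]
Let $p\in K$ be an idempotent with $R\in p$. Finitely many sets $\{x\in S\mid rx\in A\}$ with $r\in R$ cover $R$, so one of them belongs to $p$. For that $r$, let $\Phi:\beta S\to\beta S$ be the continuous extension of $x\mapsto rx$. Then $\Phi(p)$ is an idempotent containing $A$. The image of $\Phi$ is the closure of $rS$, which meets $K$. So $\Phi^{-1}(K)$ is a non-empty two-sided ideal, and it therefore contains $K$. Hence $\Phi(p)\in K$.
\end{proof}

\section{Multiplicatively piecewise syndetic sets are additively \texorpdfstring{$\ipz$}{IP0}}\label{sec:B}

The proof in \cite{BG} quotes the partition regularity of $\ipz$ sets, which rests on the finite unions theorem. We obtain the latter from Theorem \ref{thm:weighted} by the classical iteration (see \cite{GRS}).

\begin{lemma}\label{lem:unions}
For $c,r\in\N$ there is $N$ such that every $c$-coloring $\chi$ of the non-empty subsets of $[N]$ admits $r$ disjoint non-empty sets whose non-empty unions all have the same color.
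\end{lemma}

\begin{proof}
We show by induction on $L$ that, for a suitable $N$, there are always disjoint non-empty $\alpha_1,\dots,\alpha_L$ with $\chi(\bigcup_{i\in I}\alpha_i)=\chi(\alpha_{\min I})$ for all non-empty $I\subseteq[L]$. The lemma follows by taking $L=cr$ and keeping $r$ sets of one color.

The case $L=1$ is trivial. Suppose $N=m$ works for $L$. Take a distribution on $\{0,1\}^n$ from Theorem \ref{thm:weighted} for $m$ and $\epsilon=1/(2c)$. View words as sets $u\subseteq[n]$, and color $u$ by $\chi(u\cup\{n+1\})$. Some color class has mass at least $1/c$, so it contains an $m$-subspace. This gives disjoint non-empty sets $\alpha_1,b_1,\dots,b_m\subseteq[n+1]$ such that adjoining any of the $b_j$ to $\alpha_1$ preserves its color. The induction hypothesis for $J\mapsto\chi(\bigcup_{j\in J}b_j)$ supplies $\alpha_2,\dots,\alpha_{L+1}$ as unions of the $b_j$. Thus $N=n+1$ works for $L+1$.
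\end{proof}

\begin{proof}[Proof of Theorem B]
Choose a finite $G\subseteq R$ with $\bigcup_{g\in G}g^{-1}A$ thick in $R$. Given $r$, take $N$ from Lemma \ref{lem:unions} with $c=|G|$. Choose $x_1,\dots,x_N$ with all sums $x_\alpha$ in $R$. By thickness, there is $t\in R$ such that each non-empty $\alpha\subseteq[N]$ can be colored by some $g\in G$ with $gx_\alpha t\in A$. Let $\alpha_1,\dots,\alpha_r$ be given by the lemma, with common color $g$. By distributivity, all finite sums of $gx_{\alpha_1}t,\dots,gx_{\alpha_r}t$ lie in $A$.
\end{proof}

\section{Multiplicatively dense sets are additively rich}\label{sec:C}

Both parts of Theorem C, which originate in \cite{B05} for $S=\N$, follow from Corollary \ref{cor:means}. Throughout this section, fix a left invariant mean $\lambda$ on $R$ with $\delta=\lambda(A)>0$. Fix also $n\in\N$, and let $N$ and $\theta$ be given by the corollary.

\begin{proof}[Proof of Theorem C (I)]
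Let $q$ be the number of rows that the richness of $R$ provides for $n^N$ columns. We show that $r=Nq$ works for $A$. Given $M\in S^{r\times n}$, index its rows by $[N]\times[q]$. Apply the richness of $R$ to the matrix whose entry in row $i\in[q]$ and column $w\in[n]^N$ is $\sum_{h\in[N]}M_{(h,i),w_h}$. This yields $s\in S$ and a non-empty $\alpha\subseteq[q]$ with
\[\pi(w):=s+\sum_{h\in[N]}M_{\{h\}\times\alpha,\,w_h}\in R\qquad\text{for all }w\in[n]^N.\]
Each set $\pi(w)^{-1}A\subseteq R$ has mean $\delta$. By Corollary \ref{cor:means}, there are a line $V$ and $t\in R$ with $\pi(V(j))t\in A$ for all $j\in[n]$. Let $I$ be the set of variable positions of $V$. Then $\pi(V(j))=s'+M_{I\times\alpha,j}$ with $s'\in S$ independent of $j$. Hence $s't+M_{I\times\alpha,j}\,t\in A$ for all $j\in[n]$.
\end{proof}

\subsection{Geo-arithmetic configurations}

The second part also uses an \emph{averaging principle}: if $F$ is finite and some mean gives mass at least $\gamma$ to each of the sets $B_f$, $f\in F$, then some point lies in $B_f$ for at least $\gamma|F|$ indices $f$. This holds because the maximum of $\sum_f\one_{B_f}$ is at least its mean. Using it directly removes the need for the characterization of upper Banach density in \cite[Theorem 3.5]{BG}.

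\begin{proof}[Proof of Theorem C (II)]
Put
\[A_r=\{z\in R\mid z\varphi_i(r)\in A\text{ for all }i\in[n]\},\qquad Q=\{r\in R\mid\lambda(A_r)\ge\theta\}.\]
Given $r_1,\dots,r_N\in R$, apply Corollary \ref{cor:means} to the sets $B_w=\big(\prod_h\varphi_{w_h}(r_h)\big)^{-1}A$. Let $V$ be the resulting line, $I$ its set of variable positions, and $r_I=\prod_{h\in I}r_h$. Then $\bigcap_jB_{V(j)}$ equals $A_{r_I}$ or $u^{-1}A_{r_I}$, where $u$ is the product over the constant positions. By invariance, $r_I\in Q$. So $Q$ contains a non-empty subproduct of any $N$ elements of $R$.

It follows that $Q$ is syndetic in $R$. Otherwise $R\setminus Q$ would be thick. Fix $a\in R$. If the set $P$ of non-empty subproducts of $r_1,\dots,r_{h-1}$ misses $Q$, we could choose $t$ with $(\{a\}\cup Pa)t\subseteq R\setminus Q$ and put $r_h=at$. The subproducts of $r_1,\dots,r_h$ would again miss $Q$, and $N$ such steps give a contradiction.

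Hence finitely many sets $\{y\in S\mid ry\in Q\}$ with $r\in R$ cover $R$. Since $d^*_{(S,+)}(R)>0$, one of them has mass $\gamma_1>0$ for some additively invariant mean. Call this set $B$, and fix the corresponding $r$. By hypothesis, $rS$ has mass $\gamma_2>0$ for some additively invariant mean. Put $\epsilon=\theta\gamma_1\gamma_2$. Given a finite $F\subseteq S$, we use the averaging principle three times.
\begin{itemize}
\item There are $x_0\in S$ and $F_1\subseteq F$ with $|F_1|\ge\gamma_2|F|$ and $x_0+F_1\subseteq rS$. For $f\in F_1$, write $x_0+f=rs_f$ with $s_f\in S$.
\item There are $y\in S$ and $F_2\subseteq F_1$ with $|F_2|\ge\gamma_1|F_1|$ and $y+s_f\in B$ for all $f\in F_2$. With $x=x_0+ry$, we have $x+f=r(y+s_f)\in Q\subseteq R$ for these $f$.
\item There are $z\in R$ and $F'\subseteq F_2$ with $|F'|\ge\theta|F_2|$ and $z\in A_{x+f}$ for all $f\in F'$.
\end{itemize}
These $F'$, $x$ and $z$ are as required.
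\end{proof}

\section{An extremal construction}\label{sec:example}

We close by showing that Theorem C (I) for $S=R=\N$ already implies Szemer\'edi's theorem. So any proof of Theorem C must include or quote an argument of that strength.

Suppose that, for some $\ell\ge3$ and $\delta>0$ and for arbitrarily large $N$, there is $E\subseteq[N]$ with $|E|\ge\delta N$ and no $\ell$-term arithmetic progression. For $F\subseteq[N]$ we have $\sum_{|x|<N}|F\cap(E+x)|=|F||E|$. So every finite $F\subseteq\N$ has a subset of size at least $\delta|F|/2$ with no such progression. Choose such subsets $E_j\subseteq F_j$ along a F\o lner sequence $(F_j)$ for $(\N,\cdot)$. Choose $t_j\in\N$ with $t_{j+1}>2\max(t_jE_j)$, and put $A=\bigcup_jt_jE_j$.

Any weak-$*$ cluster point of the averages over $t_jF_j$ is a multiplicatively invariant mean giving $A$ mass at least $\delta/2$. If $x<y<z$ is a progression in $A$ with $z\in t_jE_j$, then $y>t_j/2$ forces $y\in t_jE_j$. Then $t_j$ divides $x=2y-z$, which forces $x\in t_jE_j$. Thus any $\ell$-term progression in $A$ would lie in a single $t_jE_j$, and there is none. But Theorem C (I) with $M_{i,j}=j$ places the progression $s+j|\alpha|t$, $j\in[\ell]$, in $A$, a contradiction.

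\section{Index}

\begin{center}
\begin{tabular}{lll}
Symbol & Location & Meaning\\ \hline
$g^{-1}B$, $d^*_T$ & Def.~\ref{def:large} & Preimage under $t\mapsto gt$; upper Banach density\\
$x_\alpha$, $M_{\alpha,j}$ & Sec.~\ref{sec:defs} & Sums over the index set $\alpha$\\
$V$ & Def.~\ref{def:subspace} & Subspace or line\\
$\val$ & Def.~\ref{def:value} & Value of a class\\
$u^{(a)}$ & Sec.~\ref{sec:weighted} & The word $u$ with $0$ replaced by $a$\\
$W(x)$, $\mu_x$ & Eq.~\eqref{eq:W} & Random substitution and its law
\end{tabular}
\end{center}

\begin{thebibliography}{HKT}

\bibitem[Au]{Au} T.~Austin, \emph{Deducing the density Hales--Jewett theorem from an infinitary removal lemma}, J. Theoret. Probab. \textbf{24} (2011), 615--633.

\bibitem[B1]{B05} V.~Bergelson, \emph{Multiplicatively large sets and ergodic Ramsey theory}, Israel J. Math. \textbf{148} (2005), 23--40.

\bibitem[B2]{B10} V.~Bergelson, \emph{Ultrafilters, IP sets, dynamics, and combinatorial number theory}, Contemp. Math. \textbf{530} (2010), 23--47.

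\bibitem[BG]{BG} V.~Bergelson and D.~Glasscock, \emph{On the interplay between additive and multiplicative largeness and its combinatorial applications}, J. Combin. Theory Ser. A \textbf{172} (2020), 105203; arXiv:1610.09771.

\bibitem[BH]{BH} V.~Bergelson and N.~Hindman, \emph{On IP$^*$ sets and central sets}, Combinatorica \textbf{14} (1994), 269--277.

\bibitem[DKT]{DKT} P.~Dodos, V.~Kanellopoulos and K.~Tyros, \emph{A simple proof of the density Hales--Jewett theorem}, Int. Math. Res. Not. (2014), 3340--3352.

\bibitem[FK]{FK} H.~Furstenberg and Y.~Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. \textbf{57} (1991), 64--119.

\bibitem[GRS]{GRS} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem[HS]{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, 2012.

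\bibitem[HKT]{HKT} J.~Hubi\v cka, M.~Kone\v cn\'y and S.~Todor\v cevi\'c, \emph{A proof of the density Hales--Jewett theorem}, arXiv:2612.40705.

\bibitem[Pol]{Pol} D.~H.~J. Polymath, \emph{A new proof of the density Hales--Jewett theorem}, Ann. of Math. \textbf{175} (2012), 1283--1327.

\bibitem[Sh]{Sh} S.~Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. \textbf{1} (1988), 683--697.

\bibitem[Sz]{Sz} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\end{document}
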